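\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional Schr\"odinger equations]
{Semi-classical solutions for fractional Schr\"odinger equations with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
\e^{2s}\Ds u+Vu=u^{p-1},\quad x\in\R^N,
\]
where $2<p<2^*_s$ and $V$ is any continuous nonnegative function with a positive local minimum. We give a condition on the linear operator $\e^{2s}\Ds+V$ which, up to the value of a constant, is necessary and sufficient for a positive solution concentrating at this minimum. For $p>2+2s/N$, such solutions exist for all small $\e$ if and only if there is one positive supersolution for one value of $\e$. For $p<2+2s/N$, the condition is a lower bound for Dirichlet eigenvalues on balls. As applications, we settle the threshold cases left open by Deng, Peng and Yang, and we show that a single distant zero of $V$ can prevent concentration.
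\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with positive solutions of
\begin{equation}\label{eq}
\e^{2s}\Ds u+Vu=u^{p-1},\quad x\in\R^N,
\end{equation}
where $N\ge1$, $s\in(0,1)$, $\e>0$ is small and $2<p<2^*_s$. As usual, $2^*_s=2N/(N-2s)$ if $N>2s$, and $2^*_s=\infty$ otherwise. These solutions are the profiles of standing waves in Laskin's fractional quantum mechanics \cite{La}, and $\e\to0$ is the semi-classical limit.

For $s=1$, the study of concentrating solutions goes back to Floer and Weinstein \cite{FW}. Del Pino and Felmer \cite{dPF} introduced penalization in order to treat local minima of $V$. Potentials with $\liminf_{|x|\to\infty}|x|^2V>0$ were considered in \cite{AMR}. Moroz and Van Schaftingen \cite{MVS} allowed any decay when $N\ge3$ and $p>2+2/(N-2)$.

For $0<s<1$ and $\inf V>0$, see \cite{AM,DdPW}. For vanishing potentials and $N>2s$, An, Peng and Xie \cite{APX} obtained solutions concentrating at a local minimum when $p>2+2s/(N-2s)$ and
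\[
\liminf_{|x|\to\infty}|x|^{2s}V(x)>0.\tag{$V_2$}
\]
An, Duan and Peng \cite{ADP} removed $(V_2)$ in the same range of $p$; see \cite{AP} for several peaks. The strongest results we know of are due to Deng, Peng and Yang \cite{DPY}. Writing $\jb x=(1+|x|^2)^{1/2}$, they identified the threshold
\[
p_*=2+\frac{\omega}{N+2s-\omega}\ \text{ if }V\asymp\jb x^{-\omega},\ 0<\omega\le2s,\qquad
p_*=2+\frac{2s}{N-2s}\ \text{ if }V=o(|x|^{-2s}).
\]
Concentrating solutions exist for $p>p_*$, and there is no positive weak solution for $p<p_*$. They state the case $p=p_*$ as an open problem. Moreover, for $p\le2+2s/(N-2s)$, all the existence results just quoted need a positive pointwise lower bound for $V$ on the whole space.

Our aim is to decide the question for an arbitrary potential. We assume only that $V\in C(\R^N,[0,\infty))$ satisfies

\smallskip
$(V_1)$ there is a bounded open set $\Lambda$ such that $0<V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$.
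\smallskip

\noindent We use the normalization
\begin{gather*}
\Ds u(x)=\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\\
E(u,v)=\frac12\iint_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy .
\end{gather*}
Let $H^s_{V,\e}$ be the completion of $C_c^\infty(\R^N)$ for the inner product $(u,v)_\e=\e^{2s}E(u,v)+\int Vuv$, and put
\[
L_\e=\e^{2s}\Ds+V,\qquad \rho(x)=\jb x^{-N-2s},\qquad L^1_\rho=L^1(\R^N,\rho\,dx).
\]
A \emph{supersolution} is a function $0\le w\in L^1_\rho$, $w\not\equiv0$, such that $w^{p-1}\in L^1_{loc}$ and $L_\e w\ge w^{p-1}$ in $\mathcal D'(\R^N)$. For measurable $F\ge0$, let $G_\e F$ be the increasing limit of the weak solutions $z_n\in H^s_{V,\e}$ of $L_\e z_n=\min\{F,n\rho\}$. Define
\[
h_\e=\e^{N+2s}G_\e\rho,\qquad
\Theta_\e=\operatorname*{ess\,sup}_{\R^N}\frac{G_\e[h_\e^{p-1}]}{h_\e}\in(0,\infty].
\]
The function $h_\e$ is bounded, continuous and positive, and it does not depend on $p$. It describes the tail produced by a peak of mass $\e^N$. Our main result is the following.

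\begin{theorem}\label{T1}
Let $N\ge1$, $s\in(0,1)$, $2<p<2^*_s$, and assume $(V_1)$. There are positive constants $\e_0$, $\theta_0\le\theta_1$ and $C$ such that the following holds for $0<\e<\e_0$.

(i) If $\Theta_\e\le\theta_0$, then \eqref{eq} has a positive continuous solution $u_\e\in H^s_{V,\e}$ with a global maximum point $x_\e\in\Lambda$, and
\begin{equation}\label{two}
C^{-1}u_\e(x)\le\chi_\Lambda(x)\Big(\frac{\e}{\e+|x-x_\e|}\Big)^{N+2s}+h_\e(x)\le Cu_\e(x),\quad x\in\R^N .
\end{equation}
Moreover $h_\e\le C\e^N$, $\dist(x_\e,\R^N\setminus\Lambda)\ge C^{-1}$, and $V(x_\e)\to V_0$ as $\e\to0$.

(ii) If $\Theta_\e>\theta_1$, then \eqref{eq} has no positive continuous solution that attains its global maximum in $\overline\Lambda$.
\end{theorem}

We say that there is a \emph{concentrating family} if solutions as in (i) exist for all small $\e$. The criterion takes simpler forms on the two sides of the exponent $2+2s/N$. Let $\lambda_\e(R)$ be the first Dirichlet eigenvalue of $L_\e$ in $B_R$, and set
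\[
\gamma=\frac{(N+2s)(p-2)}{p-1},\qquad \sigma_\e=\inf_{R\ge1}\Big(\frac R\e\Big)^{\gamma}\lambda_\e(R).
\]

\begin{theorem}\label{T2}
Let the assumptions of Theorem \ref{T1} hold.

(i) If $p>2+2s/N$, the following are equivalent:
\begin{itemize}
\item[(a)] there is a supersolution for some $\e>0$;
\item[(b)] $\Theta_\e=O(\e^{N(p-2)-2s})$ as $\e\to0$;
\item[(c)] there is a concentrating family.
\end{itemize}
These properties are not affected by a change of $V$ on a bounded set that preserves the assumptions.

(ii) If $p<2+2s/N$, there are constants $0<\sigma_1\le\sigma_0$ such that, for small $\e$, the conclusion of Theorem \ref{T1}(i) holds when $\sigma_\e\ge\sigma_0$, and that of Theorem \ref{T1}(ii) holds when $\sigma_\e<\sigma_1$.
\end{theorem}

We can now answer the question of \cite{DPY}. The answer is different in each of the three regimes.

\begin{theorem}\label{T3}
Let the assumptions of Theorem \ref{T1} hold.

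(i) Let $0<\omega<2s$ and $V\ge c\jb x^{-\omega}$ on $\R^N$. There is a concentrating family whenever $p\ge2+\omega/(N+2s-\omega)$, the endpoint included. If $V\asymp\jb x^{-\omega}$, then $h_\e\asymp\e^{N+2s}\jb x^{\omega-N-2s}$ for small $\e$.

(ii) If $(V_2)$ holds and $p>2+2s/N$, there is a concentrating family. If $V=O(|x|^{-2s})$ at infinity and $p\le2+2s/N$, the endpoint included, there is no supersolution for any $\e>0$.

(iii) Let $N>2s$, $V=o(|x|^{-2s})$ at infinity and $p=2+2s/(N-2s)$. Put $M(r)=\int_{1<|x|<r}V(x)|x|^{2s-N}dx$. There is a concentrating family if and only if
\begin{equation}\label{int}
\int_1^\infty e^{-\kappa M(r)}\frac{dr}r<\infty\quad\text{for some }\kappa>0 .
\end{equation}
If \eqref{int} fails, there is no supersolution for any $\e>0$.
\end{theorem}

For instance, if $V\asymp|x|^{-2s}(\log|x|)^{-a}$ at infinity with $a>0$, then \eqref{int} holds exactly when $a\le1$. Our last result exhibits thresholds that do not come from decay at infinity.

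\begin{theorem}\label{T4}
Let the assumptions of Theorem \ref{T1} hold.

(i) If $V$ vanishes on a ball and $p<2+2s/N$, the conclusion of Theorem \ref{T1}(ii) holds for all small $\e$.

(ii) Let $V\asymp\min\{1,\dist(x,\mathcal Z)^m\}$, where $\mathcal Z\ne\emptyset$ is a finite set and $m>0$. Put
\[
p_m=2+\frac{2sm}{Nm+2s(N+2s)} .
\]
If $p>p_m$, there is a concentrating family. If $p<p_m$, the conclusion of Theorem \ref{T1}(ii) holds for all small $\e$.
\end{theorem}

\begin{remark}
Estimate \eqref{two} implies the concentration statements of \cite{APX}. Thus Theorem \ref{T3}(ii) extends the main theorem of \cite{APX} to $p>2+2s/N$, which is the optimal range under $(V_2)$. Unlike \cite{DPY}, it allows $V$ to have zeros. The bound $2+2s/N$ in Theorem \ref{T2}(i) cannot be lowered either; see Remark \ref{sharp}.

Theorem \ref{T1} does not decide the values of $\e$ with $\theta_0<\Theta_\e\le\theta_1$. When $p>2+2s/N$, no small $\e$ is of this kind. For smaller $p$ we do not determine the critical constant, and so the case $p=p_m$ of Theorem \ref{T4} is left open.
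\end{remark}

\begin{remark}
We follow the penalization scheme of \cite{dPF,MVS,APX}, but we truncate the nonlinearity at a multiple of $h_\e$ instead of an explicit power of $|x|$. Conditions of the form $G[h^{p-1}]\le Ch$ were found by Kalton and Verbitsky \cite{KV} and by Brezis and Cabr\'e \cite{BC} for equations with a prescribed source. Grigor'yan and Verbitsky \cite{GV} extended them to nonlocal operators. Lemma \ref{LT}(i) uses the concavity argument of \cite{BC}, and \eqref{exp} is an exponential bound of the type studied in \cite{GV}. Lemma \ref{Ltor} is a version for $L_\e$ of the torsion bounds in \cite{BCa,GS}. The new point is that \eqref{eq}, which has no source, is governed by such a condition uniformly in $\e$, with the peak itself acting as the source. The explicit criteria come from estimating $\Theta_\e$.
\end{remark}

Section 2 contains the linear theory and the penalized problem, and Section 3 the concentration of the penalized solutions. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2}--\ref{T4} in Section 5.

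\section{The penalized problem}

From now on $0<\e\le1$, $q=p-1$ and $f=\e^{N+2s}\rho$. We drop the index $\e$ and write $H=H^s_{V,\e}$, with norm $\|\cdot\|$. For a bounded open set $D$, $H_0(D)$ denotes the functions in $H$ that vanish a.e.\ outside $D$. In statements that concern all small $\e$, the constants $c,C>0$ do not depend on $\e$. Fix a bounded open set $U\supset\overline\Lambda$ with $m_0:=\inf_UV>0$. Fix also $\eta\in C_c^\infty(U,[0,1])$ with $\eta=1$ near $\overline\Lambda$.

\subsection{The linear operator}
We use two known facts.

\smallskip
(A) \cite[Lemma C.1]{FLS} For $\lambda>0$, the kernel $K$ of $(\Ds+\lambda)^{-1}$ is positive and $\int K=1/\lambda$. It belongs to $L^m$ if $1\le m<\infty$ and $1-1/m<2s/N$. Also $K\le C_\delta\rho$ outside $B_\delta$, for each $\delta>0$.

(B) \cite[Section 2]{RS} For some $\alpha>0$, $\|v\|_{C^\alpha(B_1)}\le C(\|v\|_{L^\infty(\R^N)}+\|\Ds v\|_{L^\infty(B_2)})$. By mollification, this applies to distributional solutions.
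\smallskip

Splitting the defining integral at $|y-x|=\jb x/2$ gives
\begin{equation}\label{pow}
|\Ds\jb x^{-\alpha}|\le C_\alpha\jb x^{-2s-\min\{\alpha,N\}},\qquad \alpha>0,\ \alpha\ne N .
\end{equation}
Fix $\zeta\in C_c^\infty(B_1,[0,1])$ with $\zeta(0)=1$, and let $\zeta_{x_0,r}=\zeta((\cdot-x_0)/r)$. Since $\Ds\zeta\le C\chi_{B_1}-c\rho$, we have
\begin{equation}\label{bump}
L\zeta_{x_0,r}\le(C\e^{2s}r^{-2s}+V)\chi_{B_r(x_0)}-c\,\e^{2s}r^{-2s}\rho\Big(\frac{x-x_0}r\Big).
\end{equation}

Multiply $\varphi(x)^2\le2(\varphi(x)-\varphi(y))^2+2\varphi(y)^2$ by $\rho(x)$ and integrate over $x\in\R^N$, $y\in\Lambda$. This gives
\begin{equation}\label{poin}
\int\rho\varphi^2\le C\e^{-2s}\|\varphi\|^2 .
\end{equation}
Hence $H$ is a space of functions, contained in $H^s_{loc}\cap L^1_\rho$ and compactly embedded in $L^p(\Lambda)$. It is stable under truncation and contains all compactly supported $H^s$ functions.

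If $F\ge0$ defines a bounded functional on $H$, then $GF\in H$ is the weak solution of $Lz=F$. In that case every $z\in H$ with $Lz\le F$ satisfies $z\le GF$, as one sees by testing with $(z-GF)_+$. In general, $L(GF)=F$ in $\mathcal D'$ whenever $GF\in L^1_\rho$, by monotone convergence.

\begin{lemma}\label{LC}
Let $0\le w\in L^1_\rho$ and $Lw\ge F\in L^1_{loc}$ in $\mathcal D'(\R^N)$.

(i) If $F\ge0$, then $w\ge GF$.

(ii) If $F\ge0$ and $w>0$ a.e., then $\int(F/w)\varphi^2\le\|\varphi\|^2$ for all $\varphi\in H$.

(iii) Let $b$ be bounded, continuous and positive, with $b\le w$ and $Lb=F_0\in L^\infty_{loc}$. Let $\Phi\in C^2[1,\infty)$ be concave, with $\Phi(1)=0$ and $0\le\Phi'\le1$. Then, for $t=w/b$,
\[
L(b\Phi(t))\ge\Phi'(t)F+(\Phi(t)-t\Phi'(t))F_0\quad\text{in }\mathcal D'(\R^N).
\]
If $N>2s$, the same holds for $V\equiv0$.
\end{lemma}

\begin{proof}
Denote mollification by a subscript $\delta$. Then $\e^{2s}\Ds w_\delta\ge(F-Vw)_\delta$ pointwise.

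(i) We may assume $F\le n\rho$. Let $z_R$ be the orthogonal projection of $GF$ on $H_0(B_R)$, and let $\varphi=\min\{(z_R-w_\delta)_+,1\}\in H_0(B_R)$. Then
\[
\|\varphi\|^2\le(z_R-w_\delta,\varphi)_\e=\int(F-Lw_\delta)\varphi\le\|F-F_\delta+(Vw)_\delta-Vw_\delta\|_{L^1(B_R)} .
\]
The right side tends to $0$ with $\delta$, so $z_R\le w$ by \eqref{poin}. Now let $R\to\infty$.

(ii) For $\varphi\in C_c^\infty$, Picone's inequality $E(w_\delta,\varphi^2/w_\delta)\le E(\varphi,\varphi)$ gives
\[
\e^{2s}E(\varphi,\varphi)\ge\int\frac{F_\delta-(Vw)_\delta}{w_\delta}\,\varphi^2 .
\]
Since $V$ is continuous, $(Vw)_\delta/w_\delta\to V$ locally uniformly. The claim follows from Fatou's lemma and density.

(iii) The function $(w,b)\mapsto b\Phi(w/b)$ is concave on $\{w\ge b>0\}$. Insert its tangent plane inequality into the integral defining $\Ds$. With $t^\delta=w_\delta/b_\delta$, this yields
\[
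\e^{2s}\Ds(b_\delta\Phi(t^\delta))\ge\Phi'(t^\delta)(F-Vw)_\delta+(\Phi(t^\delta)-t^\delta\Phi'(t^\delta))(F_0-Vb)_\delta .
\]
We have $0\le b_\delta\Phi(t^\delta)\le w_\delta$, $|\Phi(t)-t\Phi'(t)|\le t$, and $t^\delta\to t$ in $L^1_{loc}$. So we may pass to the limit. The terms containing $V$ add up to $-Vb\Phi(t)$.

For $V\equiv0$ and $N>2s$, \eqref{poin} follows from Hardy's inequality, and the proof is unchanged.
\end{proof}

\begin{lemma}\label{Lh}
On each compact set, $h\ge c\,\e^{N+2s}$ with $c$ depending on the set. Moreover
\[
h\le C\e^N,\qquad \|h\|\le C\e^{N+s},\qquad G\chi_\Lambda\le C,\qquad G[\chi_\Lambda h]\le Ch .
\]
\end{lemma}

\begin{proof}
Every $\varphi\in C_c^\infty$ satisfies $L\varphi\le C_\varphi\rho$, and hence $\varphi\le C_\varphi G\rho$. This is the lower bound.

Next let $w=\e^{-2s}(1-\eta)+C_0$. Then $Lw\ge-\Ds\eta+C_0V$. The right side is at least $c\rho$ outside $U$, and at least $1$ in $U$ if $C_0$ is large. By Lemma \ref{LC}(i), $G\rho\le Cw$. Thus $h\le C\e^N$ in $\R^N$ and $h\le C\e^{N+2s}$ in $\Lambda$. It follows that $\|h\|^2=\int fh\le C\e^{2N+2s}$. It also follows that $\chi_\Lambda h\le Cf$, which gives the last estimate. Finally, $L1=V\ge V_0\chi_\Lambda$ gives $G\chi_\Lambda\le1/V_0$.
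\end{proof}

By (B), $h$ is continuous.

\begin{lemma}\label{LT}
(i) If $w\ge0$ and $Lw\ge w^q+\mu f$ with $\mu>0$, then $\Theta\le\mu^{1-q}/(q-1)$.

(ii) If $\Theta<\infty$ and $\mu=(2^q\Theta)^{-1/(q-1)}$, there is $w$ with $\mu h\le w\le2\mu h$ and $Lw\ge w^q+\mu f$.

(iii) If $\Theta<\infty$, then $\int h^{q-1}\varphi^2\le\Theta\|\varphi\|^2$ for all $\varphi\in H$.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{LC}(i), $w\ge b:=\mu h$. Apply Lemma \ref{LC}(iii) with $\Phi(t)=(1-t^{1-q})/(q-1)$. By concavity,
\[
L(b\Phi(t))\ge b^q+\mu f\,[\Phi(t)+(1-t)\Phi'(t)]\ge b^q+\mu f\,\Phi(1)=b^q .
\]
Hence $G[b^q]\le b\Phi(t)\le b/(q-1)$.

(ii) Take $w=\mu h+(2\mu)^qG[h^q]$. Then $w\le2\mu h$ and $Lw=\mu f+(2\mu h)^q$.

(iii) Apply Lemma \ref{LC}(ii) to $w=G[h^q]+\delta h\le(\Theta+\delta)h$ and $F=h^q$, and let $\delta\to0$.
\end{proof}

\subsection{The penalized functional}
Call a pair $(\e,A)$ \emph{admissible} if
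\[
1\le A\le\e^{-N/4}\quad\text{and}\quad A^{q-1}\Theta_\e\le\frac1{2q}.
\]
For such a pair put $W=Ah$. Until $A$ is fixed in Section 4, all constants and all terms $o(1)$ are uniform over admissible pairs. Lemmas \ref{Lh} and \ref{LT}(iii) give
\begin{gather}
\|W\|_\infty+\|W\|\le C\e^{3N/4},\qquad G[W^q]\le\tfrac12W,\label{W1}\\
q\int W^{q-1}\varphi^2\le\tfrac12\|\varphi\|^2,\qquad \int W^q|\varphi|\le\|W\|\,\|\varphi\|.\label{W2}
\end{gather}
The last inequality follows from the preceding one by Cauchy--Schwarz. Define
\[
g(x,t)=\chi_\Lambda(x)\,t_+^q+\chi_{\R^N\setminus\Lambda}(x)\min\{t_+,W(x)\}^q,\qquad
\mathfrak G(x,t)=\int_0^tg(x,\tau)\,d\tau,
\]
and $J(u)=\frac12\|u\|^2-\int\mathfrak G(x,u)$ for $u\in H$. Let $c_\e$ be the infimum of $\max J$ over the paths in $H$ that join $0$ to $\{J<0\}$.

\begin{lemma}\label{LMP}
The functional $J$ is of class $C^1$ and has a critical point $u\ge0$ with $J(u)=c_\e>0$. Moreover,
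\begin{equation}\label{uk}
u\le k+\tfrac12W,\qquad\text{where }k=G[\chi_\Lambda u^q].
\end{equation}
\end{lemma}

\begin{proof}
Outside $\Lambda$ we have $0\le g\le W^q$, and $g(x,\cdot)$ has Lipschitz constant $qW^{q-1}$. By \eqref{W2}, the map $u\mapsto\chi_{\R^N\setminus\Lambda}\,g(\cdot,u)$ from $H$ to $H'$ has Lipschitz constant $\frac12$. Hence $J\in C^1$ and $J(u)\ge\frac14\|u\|^2-C_\e\|u\|^p$. Also $J(t\varphi)\to-\infty$ as $t\to\infty$ for nonzero $0\le\varphi\in C_c^\infty(\Lambda)$.

Palais--Smale sequences $(u_n)$ are bounded, because
\begin{equation}\label{PS}
J(u)-\tfrac1pJ'(u)u\ge\big(\tfrac12-\tfrac1p\big)\|u\|^2-\|W\|\,\|u\| .
\end{equation}
If $u_n\rightharpoonup u$, compactness in $L^p(\Lambda)$ and the Lipschitz bound give
\[
\|u_n-u\|^2=o(1)+\int(g(x,u_n)-g(x,u))(u_n-u)\le o(1)+\tfrac12\|u_n-u\|^2 .
\]
So the mountain pass theorem applies. The critical point satisfies $u=G[g(\cdot,u)]\ge0$, and \eqref{uk} follows from \eqref{W1}.
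\end{proof}

\section{Concentration of the penalized solutions}

\subsection{The limiting problem}
For $\lambda>0$, the least energy of $\Ds v+\lambda v=v^q$ is $(\frac12-\frac1p)\mathcal C(\lambda)$, where
\[
\mathcal C(\lambda)=\inf_{0\ne v\in H^s(\R^N)}\Big(\frac{E(v,v)+\lambda\|v\|_2^2}{\|v\|_p^2}\Big)^{\frac p{p-2}}
=\lambda^{\frac p{p-2}-\frac N{2s}}\,\mathcal C(1)>0 .
\]
Since $p<2^*_s$, the function $\mathcal C$ is strictly increasing. In the rest of this section, $u$ is the critical point from Lemma \ref{LMP}.

\begin{lemma}\label{Len}
We have $\|u\|^2\le C\e^N$ and $\int_\Lambda u^p\le(\mathcal C(V_0)+o(1))\e^N$.
\end{lemma}

\begin{proof}
Choose $a\in\Lambda$ with $V(a)=V_0$. Evaluate $J$ on the rays through $\varphi((\cdot-a)/\e)$, where $0\le\varphi\in C_c^\infty$. By density we obtain $c_\e\le(\frac12-\frac1p)(\mathcal C(V_0)+o(1))\e^N$. The first bound now follows from \eqref{PS} and \eqref{W1}. For the second,
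\[
\big(\tfrac12-\tfrac1p\big)\int_\Lambda u^p\le J(u)-\tfrac12J'(u)u+\int W^qu\le c_\e+C\e^{5N/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lsup}
We have $\|u\|_\infty\le C$, $u$ is continuous, and $\max_{\overline\Lambda}u^{q-1}\ge V_0/2$.
\end{lemma}

\begin{proof}
Let $F=\chi_\Lambda u^q$. By Lemma \ref{Len} and H\"older's inequality, $\|F\|_1\le C$. Let $K$ be the kernel in (A) for $\lambda=m_0$, and put $k_0=\e^{-N}K(\cdot/\e)*F$. Outside $U$ we have $k_0\le C\e^{2s}\rho$. Therefore
\[
Lk_0=F+(V-m_0)k_0\ge F-C\e^{-N}f .
\]
Lemmas \ref{LC}(i) and \ref{Lh} give $k\le k_0+C\e^{-N}h\le k_0+C$. By \eqref{uk}, the function $v(y)=(\chi_\Lambda u)(\e y)$ thus satisfies
\[
0\le v\le K*v^q+C,\qquad \|v\|_p\le C .
\]
Fix $\kappa$ with $(p-2)/p<\kappa<\min\{1,2s/N\}$. Suppose that $v\le v_1+C$ with $v_1\ge0$ bounded in $L^r$ for some $r\ge p$. Then $v\le CK*v_1^q+C$. By (A) and Young's inequality, $K*v_1^q$ is bounded in $L^\infty$ if $q/r\le\kappa$. Otherwise it is bounded in $L^{r_1}$, where
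\[
\frac1{r_1}=\frac qr-\kappa\le\frac1r-\Big(\kappa-\frac{p-2}p\Big).
\]
After finitely many steps, $v\le C$. Then $k\le CG\chi_\Lambda\le C$, and so $u\le C$ in $\R^N$. Continuity follows from (B). Finally, by \eqref{W2},
\[
\|u\|^2=\int g(x,u)u\le\Big(V_0^{-1}\max_{\overline\Lambda}u^{q-1}+\tfrac12\Big)\|u\|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{Pc}
Let $x_\e$ be a maximum point of $u$ on $\overline\Lambda$. Then $V(x_\e)\to V_0$ as $\e\to0$. For small $\e$ we have $\dist(x_\e,\R^N\setminus\Lambda)\ge c$ and $u\ge c$ on $B_{c\e}(x_\e)$. For each $\delta>0$ there is $R>0$ such that, for small $\e$,
\[
u^{q-1}\le\delta\quad\text{in }\Lambda\setminus B_{R\e}(x_\e).
\]
\end{proposition}

\begin{proof}
Consider admissible pairs with $\e_n\to0$, the corresponding solutions $u_n$, and points $z_n\to z$ in $\overline\Lambda$ with $\inf_nu_n(z_n)>0$. We claim that, along a subsequence,
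\begin{equation}\label{low}
\lim_{R\to\infty}\lim_{n\to\infty}\e_n^{-N}\int_{\Lambda\cap B_{R\e_n}(z_n)}u_n^p\ge\mathcal C(V(z)).
\end{equation}
By Lemma \ref{Lsup} and (B), we may assume that $v_n=u_n(z_n+\e_n\cdot)$ converges locally uniformly to a bounded function $v\ge0$ with $v(0)>0$. We may also assume that $\chi_\Lambda(z_n+\e_n\cdot)$ converges weakly-$*$ to some $\vartheta$ with $0\le\vartheta\le1$. Since $V(z)>0$, Lemma \ref{Len} and Fatou's lemma give $v\in H^s(\R^N)$. Since $\|W\|_\infty\to0$, the limit equation is $\Ds v+V(z)v=\vartheta v^q$. Testing it with $v$, we find
\[
\int\vartheta v^p=E(v,v)+V(z)\|v\|_2^2\ge\mathcal C(V(z))^{\frac{p-2}p}\Big(\int\vartheta v^p\Big)^{2/p}.
\]
As $v\ne0$, this gives $\int\vartheta v^p\ge\mathcal C(V(z))$, which is \eqref{low}.

Take $z_n=x_{\e_n}$ and compare \eqref{low} with Lemma \ref{Len}. We get $V(z)=V_0$. Hence $V(x_\e)\to V_0$, and by $(V_1)$ the points $x_\e$ stay away from $\partial\Lambda$. The lower bound on $B_{c\e}(x_\e)$ follows from Lemma \ref{Lsup} and (B). If the last assertion failed, there would be a second sequence $z_n$ as above, with $|z_n-x_{\e_n}|/\e_n\to\infty$. Applying \eqref{low} to both sequences would give $2\mathcal C(V_0)\le\mathcal C(V_0)$, a contradiction.
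\end{proof}

\section{Back to the original problem}

We first construct a barrier, with the aim of showing that $u\le W$ outside $\Lambda$. By \eqref{pow} we can fix $\ell\ge1$ so large that
\[
b(x)=\rho\Big(\frac{x-x_\e}{\ell\e}\Big)\quad\text{satisfies}\quad|\e^{2s}\Ds b|\le\frac{m_0}2\,b .
\]
Put $\beta=\eta b$ and $Z=\beta+h$.

\begin{proposition}\label{Pb}
There are constants $C_1,C_2\ge1$ such that, for small $\e$,
\[
G[\chi_\Lambda Z]\le C_1Z\ \text{ in }\R^N,\qquad Z\le C_2h\ \text{ in }\R^N\setminus\Lambda,\qquad Z\le Cu\ \text{ in }\R^N .
\]
\end{proposition}

\begin{proof}
We have $L\beta=\eta Lb+\e^{2s}I$, where
\[
I(x)=\mathrm{P.V.}\int\frac{(\eta(x)-\eta(y))\,b(y)}{|x-y|^{N+2s}}\,dy .
\]
We claim that $|I|\le C\e^N\rho$. Fix $r>0$ such that $\eta=1$ on the $4r$-neighbourhood of $\overline\Lambda$. If $|x-x_\e|<3r$, only points $y\notin B_{4r}(x_\e)$ contribute, and there $b\le C\e^{N+2s}$.

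If $|x-x_\e|\ge3r$, then $|x-x_\e|\asymp\jb x$. The region $|y-x|\ge|x-x_\e|/2$ contributes at most $C\rho(x)\|b\|_1\le C\e^N\rho(x)$. In the remaining ball, $b+|\nabla b|\le C\e^{N+2s}\rho(x)$. Since $\eta$ is smooth, the principal value over this ball is $O(\e^{N+2s}\rho(x))$. This proves the claim, and therefore
\begin{equation}\label{Lb}
\tfrac12m_0\beta-Cf\le L\beta\le C\beta+Cf .
\end{equation}

The left inequality gives $G\beta\le CZ$. Together with $G[\chi_\Lambda h]\le Ch$, this is the first assertion. Outside $\Lambda$, Proposition \ref{Pc} and Lemma \ref{Lh} give $\beta\le C\e^{N+2s}\eta\le Ch$, which is the second.

Since $f\le Cb$, the right inequality in \eqref{Lb} gives $Z\le CGb$. Let $B=B_{c\e}(x_\e)\subset\Lambda$ be the ball from Proposition \ref{Pc}, and let $\zeta_B=\zeta_{x_\e,c\e}$. By \eqref{bump}, $L\zeta_B+c'b\le C\chi_B$. Since $\zeta_B\ge0$, we conclude that
\[
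Gb\le CG\chi_B\le CG[g(\cdot,u)]=Cu .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}(i)}
Let $\delta=1/(8C_1C_2)$. By Lemma \ref{Lsup} and Proposition \ref{Pc}, there is $C_3\ge1$ such that, for small $\e$,
\[
u^q\le C_3Z+\delta u\quad\text{in }\Lambda .
\]
The number $t=\operatorname{ess\,sup}k/Z$ is finite, since $k\le CG\rho=C\e^{-N-2s}h$. By \eqref{uk}, $u\le(t+A)Z$. Hence
\[
k=G[\chi_\Lambda u^q]\le C_1\big(C_3+\delta(t+A)\big)Z,
\]
which implies $t\le2C_1C_3+A/(4C_2)$. Outside $\Lambda$, \eqref{uk} now gives
\[
u\le\big(C_2t+\tfrac12A\big)h\le\big(2C_1C_2C_3+\tfrac34A\big)h .
\]

The constants $C_1,C_2,C_3$ do not depend on the admissible pair. We may therefore fix
\[
A=8C_1C_2C_3,\qquad\theta_0=\frac1{2qA^{q-1}} .
\]
If $\e$ is small and $\Theta_\e\le\theta_0$, then $(\e,A)$ is admissible and $u\le Ah=W$ outside $\Lambda$. So $u$ solves \eqref{eq}. We have shown that $u\asymp Z$. This is \eqref{two}, because $\beta\le Ch$ outside $\Lambda$. Since $u\le C\e^N$ outside $\Lambda$, the point $x_\e$ is a global maximum point. The other assertions are in Lemma \ref{Lh} and Proposition \ref{Pc}. \qed

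\subsection{Proof of Theorem \ref{T1}(ii)}
The next lemma converts a peak into a source term.

\begin{lemma}\label{Ls}
Let $w$ be a supersolution with $w\ge m>0$ on $B_r(x_0)$. There are $a_0\in(0,\frac12]$ and $c>0$, depending only on $N,s,p$, with the following property. If $0<a\le a_0$ and
\[
a\Big(\e^{2s}r^{-2s}+\sup_{B_r(x_0)}V\Big)\le a_0m^{q-1},
\]
then $\tilde w=\frac12w-am\,\zeta_{x_0,r}$ is nonnegative and
\[
L\tilde w\ge\tilde w^q+c\,am\,\e^{2s}r^{-2s}\rho\Big(\frac{x-x_0}r\Big).
\]
\end{lemma}

\begin{proof}
We have $0\le\tilde w\le w/2$, so $L(w/2)\ge\tilde w^q+(\frac12-2^{-q})m^q\chi_{B_r(x_0)}$. Now subtract $am$ times \eqref{bump}.
\end{proof}

\begin{proposition}\label{Pm}
For fixed $\e$, a supersolution exists if and only if $\Theta_\e<\infty$. If a supersolution exists for some $\e_1>0$, then one exists for every $\e\le\e_1$, and $\Theta_\e\le C\e^{N(p-2)-2s}$ for $\e\le\min\{\e_1,1\}$.
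\end{proposition}

\begin{proof}
If $\Theta<\infty$, use Lemma \ref{LT}(ii). Conversely, a supersolution $w$ satisfies $w\ge G[\min\{w^q,\rho\}]$. The right side is nonzero and bounded, hence continuous by (B). So $w\ge m>0$ on some ball. Lemmas \ref{Ls} and \ref{LT}(i) give $\Theta<\infty$.

Now let $w\ge0$ and $L_{\e_1}w\ge w^q+\mu\rho$ with $\mu\ge0$. Put $\tau=(\e/\e_1)^{2s}\le1$. Since $L_\e w\ge\tau L_{\e_1}w$, the function $w_\e=\tau^{1/(q-1)}w$ satisfies
\[
L_\e w_\e\ge w_\e^q+\tau^{q/(q-1)}\mu\rho=w_\e^q+c\mu\,\e^{\frac{2s}{q-1}-N}f .
\]
With $\mu=0$, this shows that supersolutions persist as $\e$ decreases, so we may assume $\e_1\le1$. By the first part we can then take $\mu>0$, and Lemma \ref{LT}(i) gives the bound.
\end{proof}

Suppose first that $p>2+2s/N$. By Proposition \ref{Pm}, either there is no supersolution for any $\e$, or $\Theta_\e\to0$. In both cases (ii) holds with $\theta_1=\theta_0$, after decreasing $\e_0$.

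Now let $p\le2+2s/N$. Let $u$ be a positive continuous solution with global maximum $m=u(x_0)$, where $x_0\in\overline\Lambda$. We claim that $m^{q-1}\ge V(x_0)\ge V_0$. If not, $\Ds u\le-c<0$ on some ball $B_{2r}(x_0)$. For small $t>0$, and then small $\delta$, the smooth function $u_\delta+t\zeta_{x_0,r}$ attains its global maximum in $B_r(x_0)$. But its fractional Laplacian is negative there, which is impossible.

Put $r_1=\e m^{-(q-1)/(2s)}\le C\e$. The function $v=u(x_0+r_1\cdot)/m$ satisfies $0\le v\le1=v(0)$ and $|\Ds v|\le C$ in $B_2$. By (B), $u\ge m/2$ on $B_r(x_0)$, where $r=cr_1$. Since $\e^{2s}r^{-2s}+\sup_{B_r(x_0)}V\le Cm^{q-1}$, Lemma \ref{Ls} applies with $a$ independent of $\e$ and $u$. It gives $\tilde w\ge0$ with
\[
L\tilde w-\tilde w^q\ge c\,m\,\e^{2s}r^N\rho\ge c\,m^{1-\frac{N(p-2)}{2s}}f\ge cf .
\]
By Lemma \ref{LT}(i), $\Theta_\e\le\theta_1$ for a constant $\theta_1\ge\theta_0$ independent of $\e$. \qed

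\section{Explicit criteria and threshold exponents}

\subsection{Proof of Theorem \ref{T2}}
We first show that a defect on a bounded set is harmless.

\begin{lemma}\label{Lr}
Fix $\e$. Let $w$ be bounded, and bounded below by a positive constant on each compact set. If $Lw\ge cw^q-C_0\chi_B$ for some ball $B$, then a supersolution exists.
\end{lemma}

\begin{proof}
The function $\psi=G[C_0\chi_B]$ is bounded, by Lemma \ref{Lh}. Choose $0\le P\in C_c(\R^N)$ with $Pw\ge C_0\chi_B$. Then
\[
(L+P)w\ge cw^q,\qquad(L+P)\psi=C_0\chi_B+P\psi\le Cw^q .
\]
Lemma \ref{LC}(i), which needs only that the potential be continuous, nonnegative and not identically zero, applies to $V+P$ and gives $\psi\le Cw$. Thus $L(w+\psi)\ge c'(w+\psi)^q$. A small multiple of $w+\psi$ is a supersolution.
\end{proof}

In Theorem \ref{T2}(i), (a) implies (b) by Proposition \ref{Pm}, (b) implies (c) by Theorem \ref{T1}, and (c) clearly implies (a). If (a) holds for $V$, the function from Lemma \ref{LT}(ii) satisfies the hypotheses of Lemma \ref{Lr} for any potential that agrees with $V$ outside a bounded set. This proves part (i).

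For part (ii), let $\lambda(D)$ be the infimum of $\|\varphi\|^2/\|\varphi\|_2^2$ over $H_0(D)\setminus\{0\}$.

\begin{lemma}\label{Ltor}
Let $D$ be bounded and open, and let $T\in H_0(D)$ satisfy $(T,\varphi)_\e=\int\varphi$ for all $\varphi\in H_0(D)$. Then $0\le T\le C/\lambda(D)$, where $C$ depends only on $N$ and $s$.
\end{lemma}

\begin{proof}
By the weak maximum principle, $0\le T\le G\chi_D$, so $T$ is bounded. After rescaling $x$, $V$ and $T$, we may assume $\e=1$ and $\lambda(D)=1$. For $x_0\in\R^N$ and $R\ge1$ put $\xi(x)=\rho((x-x_0)/R)^{1/2}$. The splitting used for \eqref{pow} gives
\[
\int\frac{(\xi(x)-\xi(y))^2}{|x-y|^{N+2s}}\,dy\le CR^{-2s}\xi(x)^2 .
\]
Testing with $\xi^2T$, we obtain
\begin{align*}
\int\xi^2T^2\le\|\xi T\|^2&=\int\xi^2T+\frac12\iint T(x)T(y)\frac{(\xi(x)-\xi(y))^2}{|x-y|^{N+2s}}\,dx\,dy\\
&\le\int\xi^2T+CR^{-2s}\int\xi^2T^2 .
\end{align*}
Fix $R$ large. By Cauchy--Schwarz, $\int\xi^2T\le C$. Hence $\rho*T\le C$ in $\R^N$.

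Let $K$ be the kernel in (A) for $\lambda=1$. Since $(\Ds+1)T\le1+T$ in $D$, the weak maximum principle gives $T\le1+K*T$. Choose $\delta$ with $\int_{B_\delta}K\le\frac12$. Then $\|T\|_\infty\le1+\frac12\|T\|_\infty+C_\delta\|\rho*T\|_\infty$, and the lemma follows.
\end{proof}

Theorem \ref{T2}(ii) follows from Theorem \ref{T1} and the next proposition. Note that $\gamma<2s$ exactly when $p<2+2s/N$.

\begin{proposition}\label{Ps}
We always have $\Theta_\e\ge c\,\sigma_\e^{-q}$. If $\gamma<2s$, there is $C$ such that $\Theta_\e\le C\sigma_\e^{-q}$ whenever $\sigma_\e\ge C\e^{2s-\gamma}$.
\end{proposition}

\begin{proof}
Let $\Theta<\infty$, and take $w$ and $\mu$ from Lemma \ref{LT}(ii). Then
\[
\frac{w^q+\mu f}w\ge(\mu f)^{\frac{q-1}q}=(2^q\Theta)^{-1/q}\Big(\frac\e{\jb x}\Big)^\gamma .
\]
Lemma \ref{LC}(ii) gives $\sigma_\e\ge c\,\Theta^{-1/q}$.

Now let $\gamma<2s$, so that $\nu:=(N+2s)/q=N+2s-\gamma>N$. Let $z$ be the projection of $h$ on $H_0(B_n)$. Then $0\le z\le h$, and $t=\operatorname{ess\,sup}\jb x^\nu z$ is finite. Fix $x_0$, and put $R=\jb{x_0}$ and $D=B_{R/2}(x_0)\cap B_n\subset B_{2R}$. Let $\psi\in C_c^\infty(B_{R/2}(x_0),[0,1])$ be a standard cut-off function with $\psi=1$ on $B_{R/4}(x_0)$. Put $w=(1-\psi)\jb x^{-\nu}$.

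Split the integral for $\Ds w$ at $|y-x|=R/4$. Since $w$ is integrable, with a uniform bound, we get $\Ds w\ge-CR^{-N-2s}$ in $B_{R/2}(x_0)$. Hence
\[
L(z-tw)\le a:=C(\e^{N+2s}+t\e^{2s})R^{-N-2s}\ \text{ in }D,\qquad z-tw\le0\ \text{ outside }D .
\]
By the weak maximum principle and Lemma \ref{Ltor},
\[
z-tw\le\frac{Ca}{\lambda(D)}\le\frac{Ca}{\sigma_\e}\Big(\frac R\e\Big)^\gamma .
\]
On $B_{R/4}(x_0)$ we have $w=0$, so there $z\le C\sigma_\e^{-1}(\e^\nu+t\e^{2s-\gamma})R^{-\nu}$. Since $x_0$ is arbitrary,
\[
t\le C\sigma_\e^{-1}(\e^\nu+t\e^{2s-\gamma}).
\]
If $\sigma_\e\ge2C\e^{2s-\gamma}$, this gives $t\le2C\sigma_\e^{-1}\e^\nu$. Letting $n\to\infty$, we obtain $h^q\le C\sigma_\e^{-q}f$. Therefore $G[h^q]\le C\sigma_\e^{-q}h$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\emph{Part} (i). Let $w=\jb x^{\omega-N-2s}$. Since $N+2s-\omega>N$, \eqref{pow} gives $|\Ds w|\le C\rho$. So $Lw\ge c\rho$ for small $\e$, and $h\le C\e^{N+2s}w$. The assumption on $p$ means that $w^q\le\rho$. Thus $h^q\le C\e^{(N+2s)(q-1)}f$, and $\Theta_\e\to0$. If also $V\le C\jb x^{-\omega}$, then $w\in H$ and $Lw\le C\rho$. This gives $h\ge c\,\e^{N+2s}w$.

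\smallskip
\emph{Part} (ii). Assume $(V_2)$ and $p>2+2s/N$. Choose $\alpha$ with $2s/(p-2)<\alpha<N$, and let $w=\jb x^{-\alpha}$. By \eqref{pow}, for a small fixed $\e$ we have $Lw\ge c\jb x^{-\alpha-2s}\ge cw^q$ outside a ball. Lemma \ref{Lr} and Theorem \ref{T2}(i) give a concentrating family.

Now assume $V=O(|x|^{-2s})$ and $p\le2+2s/N$, and suppose that there is a supersolution. By Proposition \ref{Pm}, $\Theta_\e<\infty$ for some $\e$, which we fix. Take $w=\jb x^{-\alpha}$ with $N/2<\alpha<N$, so that $w\in H^s(\R^N)\subset H$. Separate the region $|y|<|x|/2$ in the integral for $\Ds w$. For large $|x|$ this gives
\[
\Ds w(x)\le C|x|^{-\alpha-2s}-c|x|^{-N-2s}\int_{B_{|x|/2}}w\le\Big(C-\frac{c'}{N-\alpha}\Big)|x|^{-\alpha-2s},
\]
where $C,c,c'$ do not depend on $\alpha$. If $\alpha$ is close to $N$, then $Lw\le0$ outside a ball. Hence $Lw\le C\rho$ in $\R^N$, and $h\ge cw$. Apply Lemma \ref{LT}(iii) to $\varphi(\cdot/R)$, where $0\ne\varphi\in C_c^\infty(B_2\setminus\overline{B_1})$. We get
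\[
R^{N-\alpha(p-2)}\le CR^{N-2s}\quad\text{for all large }R .
\]
This is false, because $\alpha(p-2)<2s$.

\smallskip
\emph{Part} (iii). Here $q=N/(N-2s)$ and $p>2+2s/N$. By Theorem \ref{T2}(i), it suffices to show that \eqref{int} is equivalent to the existence of a supersolution for some $\e$. Let $\mathcal IF=c_0|\cdot|^{2s-N}*F$ be the Riesz potential that inverts $\Ds$.

\emph{Necessity of \eqref{int}.} Put $\kappa=\e^{-2s}$. By Proposition \ref{Pm} and Lemma \ref{LT}(ii), after multiplication by a constant there are a bounded function $u>0$ and $\mu>0$ with
\[
\Ds u+\kappa Vu\ge u^q+\mu\rho .
\]
Let $\phi=\mathcal I\rho\asymp\jb x^{2s-N}$ and $0<\delta<\mu$. Apply Lemma \ref{LC}(iii), for the operator $\Ds$, to $w=u+\delta\phi$, $b=\delta\phi$ and $\Phi=\log$. Since $\mu/(\delta t)+\log t-1\ge\log(\mu/\delta)$ for all $t>0$, we obtain
\[
\Ds\Big(\phi\log\frac{u+\delta\phi}{\delta\phi}+\kappa\,\mathcal I[V\phi]\Big)\ge\frac{\phi\,u^q}{u+\delta\phi}+\rho\log\frac\mu\delta .
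\]
The function in parentheses is nonnegative. Apply Lemma \ref{LC}(i), subtract $\phi\log(\mu/\delta)$, and let $\delta\to0$. The result is
\begin{equation}\label{exp}
u\ge\mu\,\phi\,\exp\Big(\frac{\mathcal I[\phi u^{q-1}]-\kappa\,\mathcal I[V\phi]}\phi\Big).
\end{equation}

Put $Y(r)=\int_{1<|y|<r}u^{q-1}|y|^{2s-N}dy$. For $|x|=r\ge1$ we have $\mathcal I[\phi u^{q-1}](x)\ge c\,\phi(x)Y(r)$. Splitting at $|y|=r/2$ and using $V\phi\le C\jb y^{-N}$, we also have $\mathcal I[V\phi](x)\le C\phi(x)(1+M(r))$. Since $(N-2s)(q-1)=2s$, \eqref{exp} yields
\[
Y'(r)\ge\frac cr\,e^{c_1Y(r)-\kappa_1M(r)}\quad\text{for a.e. }r>1,
\]
with positive constants $c_1,\kappa_1$. Therefore
\[
\int_1^\infty e^{-\kappa_1M(r)}\frac{dr}r\le C\int_0^\infty e^{-c_1Y}dY<\infty .
\]

\emph{Sufficiency of \eqref{int}.} Let $a=\kappa/(q-1)$, with $\kappa$ from \eqref{int}. For $r\ge1$ define
\[
m(r)=e^{-aM(r)},\qquad z(r)=m(r)\Big(1+|\mathbb S^{N-1}|\int_1^rm(t)^{q-1}\frac{dt}t\Big).
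\]
By \eqref{int}, $m\to0$ and $z\asymp m$. Also $z'=-aM'z+|\mathbb S^{N-1}|m^q/r$. The decay of $V$ gives $rM'(r)\to0$, so $rz'/z\to0$. Consequently, for each $\delta>0$,
\begin{equation}\label{slow}
\frac{z(t)}{z(r)}\le C_\delta\max\Big\{\frac tr,\frac rt\Big\}^{\delta},\qquad t,r\ge1 .
\end{equation}
Define $F=1/|B_1|$ in $B_1$, and
\[
F(y)=|y|^{-N}m(|y|)^q-aV(y)|y|^{2s-N}z(|y|)\quad\text{for }|y|\ge1 .
\]
Then $\int_{B_r}F=z(r)$ for $r\ge1$, and $F(y)=o(|y|^{-N}z(|y|))$ at infinity. The function $w=\mathcal IF$ is bounded and continuous. For $x=r\theta$ with $|\theta|=1$ and $r\ge1$,
\[
\frac{r^{N-2s}w(x)}{c_0z(r)}-1=\int\big(|\theta-\xi|^{2s-N}-\chi_{B_1}(\xi)\big)\frac{r^NF(r\xi)}{z(r)}\,d\xi .
\]
The first factor of the integrand is locally integrable, $O(|\xi|)$ near $0$, and $O(|\xi|^{2s-N})$ at infinity. By \eqref{slow}, the second factor is bounded by $C|\xi|^{-N}\max\{|\xi|,|\xi|^{-1}\}^\delta$. It tends to $0$ locally uniformly in $\R^N\setminus\{0\}$ as $r\to\infty$. Taking $\delta<\min\{1,N-2s\}$, we obtain by dominated convergence
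\[
w(x)=(c_0+o(1))|x|^{2s-N}z(|x|)\quad\text{as }|x|\to\infty .
\]
Choose $\psi\in C_c^\infty$ so that $\tilde w=w+\psi>0$ in $\R^N$. By \eqref{slow}, $\Ds\psi=O(\rho)=o(|x|^{-N}m^q)$. If $\e^{-2s}\ge2a/c_0$, then outside a ball
\[
\Ds\tilde w+\e^{-2s}V\tilde w\ge\tfrac12|x|^{-N}m(|x|)^q\ge c\,\tilde w^q .
\]
The left side is locally bounded, so Lemma \ref{Lr} provides a supersolution. \qed

\subsection{Proof of Theorem \ref{T4}}
(i) A test function supported in $\{V=0\}$ gives $\lambda_\e(R_0)\le C\e^{2s}$ for a fixed $R_0$. So $\sigma_\e\le C\e^{2s-\gamma}\to0$, and Theorem \ref{T2}(ii) applies.

(ii) Let $r=\e^{2s/(m+2s)}$, so that $\e^{2s}r^{-2s}=r^m$. For $z\in\mathcal Z$, the test function $\zeta_{z,r}$ gives $\lambda_\e(R_0)\le Cr^m$ for a fixed $R_0$. Conversely, the argument used for \eqref{poin} gives
\[
\int_{B_r(z)}\varphi^2\le Cr^{2s}E(\varphi,\varphi)+C\int_{B_{2r}(z)\setminus B_r(z)}\varphi^2 .
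\]
For small $\e$ the balls $B_{2r}(z)$ are disjoint, and $V\ge cr^m$ outside the balls $B_r(z)$. Hence $\lambda_\e(R)\ge cr^m$ for all $R$, and
\[
\sigma_\e\asymp\e^{\frac{2sm}{m+2s}-\gamma}.
\]
The exponent is decreasing in $p$ and vanishes at $p=p_m<2+2s/N$. So Theorem \ref{T2}(ii) settles all $p<2+2s/N$ other than $p_m$. Moreover, Proposition \ref{Ps} gives $\Theta_\e\to0$ for $p_m<p<2+2s/N$. Since $h_\e\le1$ for small $\e$, the quantity $\Theta_\e$ is nonincreasing in $p$. Thus $\Theta_\e\to0$ for all larger $p$ as well. \qed

\begin{remark}\label{sharp}
Let $V$ vanish on a ball, and let $\liminf_{|x|\to\infty}V>0$. By \eqref{pow}, $L\rho\ge c\rho\ge c\rho^q$ outside a ball when $\e$ is small. Lemma \ref{Lr} then gives supersolutions for every $p>2$. By Theorem \ref{T4}(i), however, there is no concentrating family when $p<2+2s/N$. So the equivalence in Theorem \ref{T2}(i) fails for every such $p$.
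\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} C. O. Alves, O. H. Miyagaki, Existence and concentration of solution for a class of fractional elliptic equation in $\R^N$ via penalization method, Calc. Var. Partial Differential Equations 55 (2016), Art. 47.

\bibitem{AMR} A. Ambrosetti, A. Malchiodi, D. Ruiz, Bound states of nonlinear Schr\"odinger equations with potentials vanishing at infinity, J. Anal. Math. 98 (2006), 317--348.

\bibitem{ADP} X. An, L. Duan, Y. Peng, Semi-classical analysis for fractional Schr\"odinger equations with fast decaying potentials, arXiv:1907.03908.

\bibitem{AP} X. An, S. Peng, Multi-peak semiclassical bound states for fractional Schr\"odinger equations with fast decaying potentials, arXiv:1801.08422.

\bibitem{APX} X. An, S. Peng, C. Xie, Semi-classical solutions for fractional Schr\"odinger equations with potential vanishing at infinity, arXiv:1711.10655.

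\bibitem{BCa} M. van den Berg, T. Carroll, Hardy inequality and $L^p$ estimates for the torsion function, Bull. Lond. Math. Soc. 41 (2009), 980--986.

\bibitem{BC} H. Brezis, X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{DdPW} J. D\'avila, M. del Pino, J. Wei, Concentrating standing waves for the fractional nonlinear Schr\"odinger equation, J. Differential Equations 256 (2014), 858--892.

\bibitem{dPF} M. del Pino, P. Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{DPY} Y. Deng, S. Peng, X. Yang, Existence and decays of solutions for fractional Schr\"odinger equations with decaying potentials, arXiv:2302.05848.

\bibitem{FW} A. Floer, A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986), 397--408.

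\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, Comm. Pure Appl. Math. 69 (2016), 1671--1726.

\bibitem{GS} T. Giorgi, R. G. Smits, Principal eigenvalue estimates via the supremum of torsion, Indiana Univ. Math. J. 59 (2010), 987--1011.

\bibitem{GV} A. Grigor'yan, I. Verbitsky, Pointwise estimates of solutions to nonlinear equations for nonlocal operators, arXiv:1707.09596.

\bibitem{KV} N. J. Kalton, I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{La} N. Laskin, Fractional quantum mechanics and L\'evy path integrals, Phys. Lett. A 268 (2000), 298--305.

\bibitem{MVS} V. Moroz, J. Van Schaftingen, Semiclassical stationary states for nonlinear Schr\"odinger equations with fast decaying potentials, Calc. Var. Partial Differential Equations 37 (2010), 1--27.

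\bibitem{RS} X. Ros-Oton, J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, J. Math. Pures Appl. 101 (2014), 275--302.

\end{thebibliography}

\end{document}
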